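\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Jj}{\mathbb J}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Poi}{\operatorname{Pois}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Poisson and Hamiltonian Franks lemmas]{A short proof of the Franks lemma for Poisson maps and Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two Franks lemmas of Alishah and Lopes Dias, for Poisson diffeomorphisms and for Poincar\'e maps of Hamiltonians on regular Poisson manifolds. Both perturbations come from one truncated quadratic form. No factorization into rotations, generating function or symplectic flowbox is used, and the argument applies directly to Hamiltonians of class $C^2$.
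\end{abstract}

\maketitle

\section{Introduction}

A lemma of Franks~\cite[Lemma 1.1]{Franks} allows one to prescribe a small change in the derivative of a diffeomorphism at a point by a $C^1$-small perturbation. Its strength is that the size of the admissible change does not decrease when the support shrinks. Volume-preserving versions are due to Bonatti, D\'\i az and Pujals~\cite[Proposition 7.4]{BDP} for maps and to Bessa and Rocha~\cite[Lemma 3.2]{BR} for flows. A version for Hamiltonians on symplectic manifolds is due to Vivier~\cite{Vivier} (see~\cite[Theorem 5.2]{BRT}).

Alishah and Lopes Dias~\cite{ALD} treated both maps and Hamiltonian flows on regular Poisson manifolds. They factor a matrix $A\in\Sp(2d,\Rr)$ near the identity into $4d$ conjugates of planar rotations and realize the factors one at a time. For flows they also prove a Poisson flowbox theorem, by means of Poisson--Dirac submanifolds. For symplectic maps there is a shorter route through generating functions. It is indicated by Buzzi, Crovisier and Fisher~\cite[Theorem 3.1]{BCF}, whose statement also includes a local linearization that is not considered here.

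In this note we prove both theorems of~\cite{ALD} from a single function. We write $A=e^{\Jj S}$ with $S$ symmetric and multiply the quadratic form of $S$ by a bump function. The time-one map of the product settles the discrete case. In contrast with generating functions, there is no implicit equation to solve and no invertibility to verify. Truncating a Hamiltonian is a standard device, for which we claim no novelty. It is applied to rotations in~\cite{ALD} and, earlier, in~\cite[Lemma 5.5]{BV}. Definite forms are useful when the map must be linear on most of its support (cf.~\cite[\S 2.3]{Bochi}), but to prescribe the derivative at one point any form will do.

The main simplification concerns flows. We place the same function along the orbit using a chart that is given by a one-line formula,~\eqref{eq:Theta}. This chart need not be Poisson and need not straighten the flow. It does both to first order along one orbit, which is all that the variational equation sees. It is also as smooth as the Hamiltonian. The flowbox charts of~\cite[Theorem 5.4]{ALD} and~\cite[Theorem 4.1]{BLD} lose one derivative, so for a $C^2$ Hamiltonian they do not by themselves produce $C^2$ perturbations. Formula~\eqref{eq:Theta} is an explicit extension of a jet in the sense of Whitney~\cite{Whitney}. The idea of perturbing a linear system by multiplying its fundamental solution by a path of matrices is well known, see e.g.~\cite[\S 4.3]{BVar}.

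\subsection{Organization of the paper}

The two theorems are stated in section~\ref{sec:results}. Section~\ref{sec:prelims} introduces the truncated quadratic form. Maps are treated in section~\ref{sec:maps} and flows in section~\ref{sec:flows}. Apart from the splitting theorem, which is needed to state the results, we use only linear algebra, calculus and basic facts on differential equations.

\section{Statement of results}\label{sec:results}

Let $(M,\pi)$ be a smooth Poisson manifold whose symplectic leaves all have dimension $2d$ and codimension $n$. We write $X_F$ for the Hamiltonian vector field of a function $F$ and $\varphi_F^t$ for its flow. The splitting theorem~\cite{Weinstein} gives around each point a smooth chart, called a \emph{splitting chart}, in which
$$
X_F=\diag(\Jj,0)\,\nabla F,
\qquad
\Jj=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}\in\Rr^{2d\times 2d}.
$$
The group $\Sp(2d,\Rr)$ consists of the matrices with $A^T\Jj A=\Jj$. For such a matrix we put $A_\pi=\diag(A,I)$, where the identity block acts on all remaining coordinates.

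Denote by $\Poi^1(M)$ the group of $C^1$-diffeomorphisms preserving $\pi$. The derivative $D_pf$ is read in fixed splitting charts at $p$ and $f(p)$.

\begin{theorem}[{\cite[Theorem 2.1]{ALD}}]\label{thm:maps}
Given $f\in\Poi^1(M)$, $p\in M$ and $\varepsilon>0$, one can find $\delta>0$ with the following property. For any neighborhood $V$ of $p$ and any $A\in\Sp(2d,\Rr)$ with $\|A-I\|<\delta$, some $g\in\Poi^1(M)$ satisfies
$$
\|g-f\|_{C^1}<\varepsilon,\qquad
g=f\ \text{on}\ (M\setminus V)\cup\{p\},\qquad
D_pg=A_\pi D_pf.
$$
\end{theorem}

For flows, let the leaves have dimension $2d+2$. Take $H\in C^2(M)$ and a point $p$ with $X_H(p)\neq0$. Let $\Gamma$ be a compact orbit segment that starts at $p$ and contains the arc from $p$ to $p'=\varphi_H^T(p)$. Here $T$ is the first positive time at which the orbit reaches $p'$; the case $p'=p$ is allowed.

Fix \emph{transversals} $\Sigma$ at $p$ and $\Sigma'$ at $p'$. These are $2d$-dimensional submanifolds, not tangent to $X_H$, that lie in the leaf and in the energy level of $p$. The \emph{Poincar\'e map} sends $x\in\Sigma$ near $p$ to
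$$
P_H(x)=\varphi_H^{\tau(x)}(x)\in\Sigma',
$$
where $\tau$ is the $C^1$ arrival time with $\tau(p)=T$. The spaces $T_p\Sigma$ and $T_{p'}\Sigma'$ are symplectic. We fix a symplectic basis in each, so that $D_pP_H\in\Sp(2d,\Rr)$.

\begin{theorem}[{\cite[Theorem 2.2]{ALD}}]\label{thm:flows}
Given these data and $\varepsilon>0$, one can find $\delta>0$ with the following property. For any tubular neighborhood $W$ of $\Gamma$ and any $A\in\Sp(2d,\Rr)$ with $\|A-I\|<\delta$, some $H'\in C^2(M)$ satisfies
\begin{gather*}
\|H'-H\|_{C^2}<\varepsilon,\qquad
X_{H'}=X_H\ \text{on}\ (M\setminus W)\cup\Gamma,\\
D_pP_{H'}=A\,D_pP_H.
\end{gather*}
\end{theorem}

\section{Preliminaries}\label{sec:prelims}

\subsection{Definitions}

We use the Euclidean norm and its operator norm, and $B_r$ is the open ball of radius $r$ about the origin. The $C^k$-norm is the largest of the uniform norms of the derivatives of order at most $k$. Each perturbation below takes place in a compact part of one chart, chosen before $V$ or $W$. We may therefore measure it in that chart, since a different choice of charts or norms only changes $\delta$.

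For $m\geq 2d$, write the points of $\Rr^m$ as $w=(u,v)$ with $u\in\Rr^{2d}$, and let $e_1,\dots,e_m$ be the canonical basis. We consider constant Poisson structures of the form
\begin{equation}\label{eq:Pi}
X_F=\Pi\,\nabla F,\qquad \Pi=\diag(\Jj,\Jj'),
\end{equation}
where $\Jj'$ is skew-symmetric and $\|\Jj'\|\leq1$. For $F$ of class $C^2$, the matrix $\Phi_t=D_w\varphi_F^t$ solves the variational equation
\begin{equation}\label{eq:var}
\dot\Phi_t=L_t\Phi_t,\qquad L_t=\Pi\,D^2F(\varphi_F^t(w)).
\end{equation}
Both $\Phi_t\Pi\Phi_t^T$ and the constant $\Pi$ solve $\dot Y=L_tY+YL_t^T$ with $Y(0)=\Pi$. This gives the familiar fact that $\varphi_F^t$ is Poisson:
\begin{equation}\label{eq:poisson}
\Phi_t\,\Pi\,\Phi_t^T=\Pi .
\end{equation}

\subsection{Hamiltonian perturbation}

Fix $\ell\in C^\infty(\Rr)$ equal to $1$ near $0$ and supported in $(-1,1)$. For a symmetric $2d\times2d$ matrix $S$ and $0<r\leq1$, set
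\begin{equation}\label{eq:K}
K_{S,r}(w)=\tfrac12\,\ell\big(\|w\|/r\big)\,\langle Su,u\rangle .
\end{equation}
This function is smooth and supported in $B_r$. At the origin it vanishes together with its gradient, and its Hessian is $\hat S=\diag(S,0)$.

\begin{lemma}\label{lem:K}
We have $\|K_{S,r}\|_{C^2}\leq c\|S\|$, with $c$ independent of $S$ and $r$.
\end{lemma}

\begin{proof}
For $r=1$ this holds because $S\mapsto K_{S,1}$ is a linear map on a finite-dimensional space. In general $K_{S,r}(w)=r^2K_{S,1}(w/r)$, so the derivatives of order $k\leq2$ gain a factor $r^{2-k}\leq1$.
\end{proof}

\subsection{Symplectic linear algebra}

The only fact we need is classical.

\begin{lemma}\label{lem:log}
If $A\in\Sp(2d,\Rr)$ and $\|A-I\|\leq\frac12$, then $A=e^{\Jj S}$ for a symmetric matrix $S$ with $\|S\|\leq2\|A-I\|$. In particular, $e^{\Pi\hat S}=A_\pi$.
\end{lemma}

\begin{proof}
The principal logarithm $L=\log A=-\sum_{k\geq1}(I-A)^k/k$ has norm at most $2\|A-I\|$. Taking principal logarithms in $A^{-1}=\Jj^{-1}A^T\Jj$ gives $-L=\Jj^{-1}L^T\Jj$. Hence $S=-\Jj L$ satisfies $S^T=L^T\Jj=S$ and $\Jj S=L$.
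\end{proof}

\section{Proof of Theorem~\ref{thm:maps}}\label{sec:maps}

Let $(U,\psi)$ be the splitting chart at $f(p)$, translated so that $\psi(f(p))=0$, and fix $0<r_0\leq1$ with $\overline B_{r_0}\subset\psi(U)$. Given $V$, choose $0<r\leq r_0$ with $\psi^{-1}(B_r)\subset f(V)$. Given $A$ with $\|A-I\|\leq\frac12$, take $S$ from Lemma~\ref{lem:log} and let $h$ be the time-one map of $K=K_{S,r}$.

Then $h$ is a Poisson diffeomorphism of $\Rr^{2d+n}$, equal to the identity outside a compact subset of $B_r$. The origin is an equilibrium of $X_K$, so $h(0)=0$ and, by~\eqref{eq:var}, $D_0h=e^{\Pi\hat S}=A_\pi$. Consequently
$$
g=\begin{cases}
\psi^{-1}\circ h\circ\psi\circ f&\text{on } f^{-1}(U),\\
f&\text{elsewhere}
\end{cases}
$$
belongs to $\Poi^1(M)$, agrees with $f$ on $(M\setminus V)\cup\{p\}$, and has $D_pg=A_\pi D_pf$.

By Lemmas~\ref{lem:K} and~\ref{lem:log}, both $X_K$ and $DX_K$ are bounded by $\kappa=2c\|A-I\|$. Thus $\|h-\id\|_{C^0}\leq\kappa$, and Gronwall's inequality applied to~\eqref{eq:var} gives $\|Dh-I\|_{C^0}\leq e^\kappa-1$. Now
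$$
\psi\circ g-\psi\circ f=(h-\id)\circ\psi\circ f
$$
vanishes outside the fixed compact set $(\psi\circ f)^{-1}(\overline B_{r_0})$, on which $D(\psi\circ f)$ is bounded. Therefore $\|g-f\|_{C^1}\leq C(e^\kappa-1)$, with $C$ independent of $V$ and $A$. Any $\delta\in(0,\frac12]$ with $C(e^{2c\delta}-1)<\varepsilon$ has the required property. \qed

\section{Hamiltonian flows in Poisson manifolds}\label{sec:flows}

We first work in $\Rr^m$, $m>2d$, with a structure~\eqref{eq:Pi}. Let $H$ be any $C^2$ function on an open neighborhood $U$ of the origin with $X_H(0)=e_m$. For small $|t|$ put
$$
\gamma(t)=\varphi_H^t(0),\qquad \Phi_t=D_0\varphi_H^t .
$$

\begin{proposition}\label{prop:local}
For every small enough $a>0$ there is $C>0$ with the following property. Let $N\subset U$ be an open set containing $\gamma((-a,0))$, and let $A\in\Sp(2d,\Rr)$ satisfy $\|A-I\|\leq\frac12$. Then there is a $C^2$ function $G$, with compact support in $N$, such that
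\begin{enumerate}
\item $\|G\|_{C^2}\leq C\|A-I\|$,
\item $\nabla G=0$ on $\gamma([-a,0])$,
\item $D_q\varphi_{H+G}^a=A_\pi\,D_q\varphi_H^a$, where $q=\gamma(-a)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:local}}

For $(w,t)\in\Rr^{m-1}\times\Rr$ near the origin, define
\begin{equation}\label{eq:Theta}
\Theta(w,t)=\gamma(t)+\sum_{j=1}^{m-1}\int_t^{t+w_j}\Phi_s e_j\,ds .
\end{equation}
The curve $\gamma$ is $C^2$ because $X_H$ is $C^1$. By~\eqref{eq:var}, $s\mapsto\Phi_s$ is $C^1$, so its primitive is $C^2$. Hence $\Theta$ is $C^2$. Since $\dot\gamma(t)=\Phi_tX_H(0)=\Phi_te_m$, we have
\begin{equation}\label{eq:jet}
\Theta(0,t)=\gamma(t),\qquad D_{(0,t)}\Theta=\Phi_t .
\end{equation}
In particular $D_0\Theta=I$. So, for small $a\in(0,1]$, the map $\Theta$ is a $C^2$-diffeomorphism from a neighborhood of $Z=\overline B_a\times[-a,0]$ onto an open subset of $U$. Fix a smooth function $\beta$ with compact support in $(-a,0)$ and $\int\beta=1$.

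Given $N$, choose $0<r\leq a$ with $\Theta(\overline B_r\times\supp\beta)\subset N$. Given $A$, take $S$ from Lemma~\ref{lem:log}. Using the function~\eqref{eq:K} on $\Rr^{m-1}$, set
$$
G(\Theta(w,t))=\beta(t)\,K_{S,r}(w),\qquad (w,t)\in Z,
$$
and $G=0$ outside $\Theta(Z)$. Then $G$ is $C^2$ with compact support in $N$. The $C^2$-norms of $\beta$ and of $\Theta^{-1}$ on $\Theta(Z)$ do not depend on $N$ or $A$, so (1) follows from Lemmas~\ref{lem:K} and~\ref{lem:log}.

Each $(0,t)\in Z$ is a critical point of $G\circ\Theta$, with Hessian $\beta(t)\hat S$, where $\hat S=\diag(S,0)$ is now $m\times m$. By~\eqref{eq:jet} this gives (2) and
$$
\Phi_t^T\,D^2G(\gamma(t))\,\Phi_t=\beta(t)\,\hat S .
$$
Multiplying on the left by $\Phi_t\Pi$ and using~\eqref{eq:poisson}, we get
\begin{equation}\label{eq:key}
\Pi\,D^2G(\gamma(t))\,\Phi_t=\beta(t)\,\Phi_t\,\Pi\hat S .
\end{equation}

By (2), $\gamma$ is also an orbit of $H+G$ on $[-a,0]$. By~\eqref{eq:var} and~\eqref{eq:key}, its variational equation $\dot\Psi_t=\Pi\,D^2(H+G)(\gamma(t))\,\Psi_t$ has the solution
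$$
\Psi_t=\Phi_t\,e^{b(t)\Pi\hat S},\qquad b(t)=\int_{-a}^t\beta(s)\,ds .
$$
Since $\Psi_{-a}=\Phi_{-a}$ and $\Psi_0=A_\pi$, we conclude that
$$
D_q\varphi_{H+G}^a=\Psi_0\Psi_{-a}^{-1}=A_\pi\Phi_{-a}^{-1}=A_\pi\,D_q\varphi_H^a ,
$$
which is (3). \qed

\subsection{Proof of Theorem~\ref{thm:flows}}

Put $m=2d+2+n$ and $E=T_{p'}\Sigma'$. Inside the tangent space to the leaf, the symplectic orthogonal of $E$ is a symplectic plane. This plane contains $X_H(p')$, because $dH$ vanishes on $E$. Form a basis of $T_{p'}M$ by listing the fixed basis of $E$, then $n$ vectors spanning a complement to the leaf, and last a symplectic basis of the plane ending with $X_H(p')$.

Compose a splitting chart centered at $p'$ with the linear map that takes this basis to $e_1,\dots,e_m$. In the resulting chart $U$ the Poisson structure is constant, of the form~\eqref{eq:Pi}, and
$$
p'=0,\qquad E=\Rr^{2d}\times\{0\},\qquad X_H(0)=e_m .
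$$
Take $a<T$ and $C$ from Proposition~\ref{prop:local}, and let $\delta=\min\{\frac12,\varepsilon/C\}$.

As $\Gamma$ is an embedded arc or circle, $\Gamma_1=\Gamma\setminus\gamma((-a,0))$ is compact. By the minimality of $T$, it contains $p'$ and the orbit arc from $p$ to $q=\gamma(-a)$. Given $W$ and $A$, apply the proposition with
$$
N=(U\cap\operatorname{int}W)\setminus\Gamma_1,
$$
extend $G$ by zero, and set $H'=H+G$. By (1), $\|H'-H\|_{C^2}<\varepsilon$. By (2) and the choice of $N$, we have $X_{H'}=X_H$ on $(M\setminus W)\cup\Gamma$.

Moreover $H'=H$ near $\Gamma_1$. Hence, near $p$ and $p'$, the submanifolds $\Sigma$ and $\Sigma'$ are also transversals for $H'$, and $D_p\varphi_{H'}^{T-a}=D_p\varphi_H^{T-a}$. Together with (3), this yields
$$
D_p\varphi_{H'}^T=A_\pi\,D_p\varphi_H^T .
$$
For $\xi\in T_p\Sigma$, the vector $D_pP_H\,\xi=D_p\varphi_H^T\,\xi+d\tau(\xi)\,e_m$ lies in $E$. It is therefore the $u$-component of $D_p\varphi_H^T\,\xi$, and the same holds for $H'$. Since $A_\pi$ multiplies the $u$-component by $A$, we obtain $D_pP_{H'}=A\,D_pP_H$. \qed

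\begin{remark}
In both theorems $\delta$ can be taken proportional to $\varepsilon$ for small $\varepsilon$. No regularity is lost either. The map $g$ is as smooth as $f$, and if $H$ is $C^s$ with $2\leq s\leq\infty$, then so are $\Theta$ and $H'$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALD}
H.~N. Alishah and J.~Lopes Dias, \emph{Realization of tangent perturbations in discrete and continuous time conservative systems}, arXiv:1310.1063.

\bibitem{BLD}
M.~Bessa and J.~Lopes Dias, \emph{Generic dynamics of 4-dimensional $C^2$ Hamiltonian systems}, Comm. Math. Phys. \textbf{281} (2008), 597--619.

\bibitem{BR}
M.~Bessa and J.~Rocha, \emph{On $C^1$-robust transitivity of volume-preserving flows}, J. Differential Equations \textbf{245} (2008), 3127--3143.

\bibitem{BRT}
M.~Bessa, J.~Rocha and M.~J. Torres, \emph{Shades of hyperbolicity for Hamiltonians}, arXiv:1212.4874.

\bibitem{BVar}
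M.~Bessa and P.~Varandas, \emph{Positive Lyapunov exponents for Hamiltonian linear differential systems}, arXiv:1304.3794.

\bibitem{Bochi}
J.~Bochi, \emph{$C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero center Lyapunov exponents}, arXiv:0801.2960.

\bibitem{BV}
J.~Bochi and M.~Viana, \emph{The Lyapunov exponents of generic volume-preserving and symplectic maps}, Ann. of Math. (2) \textbf{161} (2005), 1423--1485.

\bibitem{BDP}
C.~Bonatti, L.~J. D\'\i az and E.~R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. (2) \textbf{158} (2003), 355--418.

\bibitem{BCF}
J.~Buzzi, S.~Crovisier and T.~Fisher, \emph{Local perturbations of conservative $C^1$ diffeomorphisms}, arXiv:1612.06914.

\bibitem{Franks}
J.~Franks, \emph{Necessary conditions for stability of diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{158} (1971), 301--308.

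\bibitem{Vivier}
T.~Vivier, \emph{Robustly transitive 3-dimensional regular energy surfaces are Anosov}, preprint, Institut de Math\'ematiques de Bourgogne, 2005.

\bibitem{Weinstein}
A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\bibitem{Whitney}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
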